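\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obstacle}{Obstacle}

\title{An OPT-gate for FIXP without Subgradients or Slater Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The OPT-gate of Filos-Ratsikas, Hansen, H{\o}gh and Hollender makes convex programs available as subroutines in proofs of \FIXP-membership. It requires pseudogates for the subgradients of all functions involved, and an explicit Slater condition. We construct in polynomial time a gate that requires neither, and whose possible outputs are exactly the optimal solutions. The objective may be any convex function given by an algebraic circuit. If the constraints are linear, or convex polynomials of any degree, we assume only that the set of optimal solutions is nonempty and upper hemicontinuous. This assumption is necessary.

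Constraints with max and min gates are allowed as long as they have Lagrange multipliers, which need not be bounded. We do not remove this last proviso. We show that removing it would give small pseudogates for limits of arithmetic circuits, while proving it indispensable would separate P from NP over the reals. As applications, every convex circuit has a small pseudogate for its subdifferential, and computing a Debreu social equilibrium with convex polynomial constraints is \FIXP-complete without a constraint qualification.
\end{abstract}

\section{Introduction}

Many equilibrium existence proofs have two steps. Berge's maximum theorem shows that each agent's optimal choices vary upper hemicontinuously, and Kakutani's theorem then produces a fixed point. To place the exact equilibrium problem in the class \FIXP\ of Etessami and Yannakakis \cite{EY}, one has to turn such a proof into a single continuous map computed by a small algebraic circuit.

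Filos-Ratsikas, Hansen, H{\o}gh and Hollender \cite{FHHH} gave a general tool for this purpose. Their \emph{OPT-gate} is a circuit with auxiliary variables that solves a parameterized convex program whenever those variables are at a fixed point. It has two hypotheses that the existence proofs do not have. First, the user must supply pseudogates for the subgradients of the objective and of the constraints. These are constructed in \cite{FHHH} for an explicit maximum of differentiable convex functions, but not for a general circuit. Second, the program must have a strictly feasible point and linearly independent equations. This excludes, for example, a transportation problem whose supplies are parameters that may vanish, although its feasible region varies continuously.

The examples given in \cite{FHHH} to show that a constraint qualification is needed all have discontinuous solutions. It is therefore natural to ask whether continuity is enough, and whether the circuits of the program are enough information.

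\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, can be summarized as follows.
\begin{quote}
\emph{From the circuits of a convex program one can construct in polynomial time a pseudogate for its set of optimal solutions, provided that this set is nonempty and upper hemicontinuous and that the nonsmooth constraints, if there are any, have Lagrange multipliers.}
\end{quote}
Thus the subgradient hypothesis disappears altogether. For linear constraints, and for convex constraints computed without max and min gates, the constraint qualification disappears as well, and what remains is a necessary condition. For other constraints, strict feasibility is weakened to the existence of multipliers.

The main tool is a way to use discontinuous branching inside a pseudogate (Lemma~\ref{lem:select}). It rests on the fact that $s$ real parameters can give rise to at most $s$ widely separated small scales.

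One would like to drop the multiplier condition too, and we fall short of this. Theorem~\ref{thm:barrier} shows that a gate always exists without it, so that only the size is in question. It also shows that either answer to that question has consequences in algebraic complexity. Section~\ref{sec:apps} contains the applications to subgradients, games and markets.

\subsection{Related Work}

\paragraph{Optimization gates.}
The closest result is \cite[Theorem~3.2]{FHHH}, which is still applied with its original hypotheses (see, e.g., \cite{GS}). We use its special case for linear programs as a building block. The later linear-OPT-gate for PPAD \cite{FHHH2} also takes subgradients as part of its input. Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis \cite{PVZ} place approximate Kakutani fixed points and approximate equilibria of concave games in PPAD. Their results do not concern exact solutions.

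\paragraph{Techniques.}
Repeated squaring was used to simulate infinitesimals by Koiran \cite{Koi} and, for \FIXP, by Etessami et al.\ \cite{EHMS}. Our scale lemma is a quantitative form of the classical bound on the rank of a valuation by the transcendence degree. Our test points are a correct test sequence in the sense of Heintz and Schnorr \cite{HS}. Gluing local choices by a partition of unity is a standard fixed point argument \cite{Bro}; the issue here is to do it with polynomially many terms. We compute individual subgradients by lexicographic differentiation \cite{Nes,KB}, and we certify others by finite differences at a perturbed point, following an idea of Lee, Sidford and Vempala \cite{LSV}. The reduction procedure for smooth constraints is that of Abrams and Kerzner \cite{AK}; see also \cite{Wol,BW}.

\section{Preliminaries}

\subsection{Circuits and Pseudogates}

An \emph{algebraic circuit} has rational constants and gates $+,-,\times,\div,\max,\min$, and is promised never to divide by zero. A search problem is in \FIXP\ if it reduces to finding a fixed point of such a circuit mapping a rational polytope to itself \cite{EY}. Our reductions recover a solution by discarding auxiliary coordinates. We write $a^+=\max(a,0)$ and $Q=[-1,1]^n$, and $\Pi$ denotes coordinatewise clipping to $[-1,1]$.

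Following \cite{FHHH}, a \emph{pseudogate} is an algebraic circuit $G\colon\RR^s\times[0,1]^\ell\to\RR^n\times[0,1]^\ell$. A \emph{run} on input $w$ is a choice of $y\in[0,1]^\ell$ such that $G(w,y)=(x,y)$ for some $x$, called the output of the run. The set of outputs is $\Fix[G](w)$. It is nonempty by Brouwer's theorem, and $\Fix[G]$ has a closed graph by compactness. A statement about the output of a pseudogate always refers to every run. Pseudogates can be composed, and can be used in \FIXP\ circuits, by collecting their auxiliary variables.

Suppose a pseudogate computes a vector $v$ from $x\in Q$ and other inputs. To \emph{close the loop} $x\leftarrow\Pi(x-v)$ means to make $x$ an auxiliary variable (rescaled to $[0,1]^n$) with this update. In every run we then have
\begin{equation}\label{eq:loop}
v\cdot(y-x)\ge0\qquad\text{for all }y\in Q.
\end{equation}
We use three basic pseudogates.
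\begin{itemize}
\item The gate $\dv(a,b)$ outputs $q\in[-1,1]$ after closing the loop $q\leftarrow\Pi(q+a-bq)$. It is defined for all $a,b$, and for $b>0$ its output is $\Pi(a/b)$.
\item The second gate minimizes a given linear function over the unit simplex.
\item The gate $\val$ takes the coefficients of affine functions $\ell_1,\dots,\ell_N$ and outputs $\min_{d\in Q}\max_j\ell_j(d)$. This is a continuous function of the coefficients.
\end{itemize}
The last two come from \cite[Theorem~3.1]{FHHH}. That theorem gives a polynomial-time constructible pseudogate which, on input $(c,A,b,C,d,R)$, outputs a maximizer of $c\cdot x$ subject to $Ax=b$, $Cx\le d$, $x\in[-R,R]^n$, provided that $A$ has independent rows and some $x\in(-R,R)^n$ has $Ax=b$ and $Cx<d$. For the simplex take $R=2$. For $\val$, minimize $u$ subject to $\ell_j(d)\le u$ and $d\in Q$, with $R$ equal to $2$ plus the sum of the absolute values of the coefficients.

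\subsection{Separated Scales}

Call a set \emph{$S$-definable} if it is defined over the reals by a prenex formula with at most ten quantifier blocks, integer coefficients, and length and degrees at most $S$. A function is $S$-definable if its graph is. The graph of a circuit has an existential definition of polynomial length, with one variable per gate. By LP duality this remains true if $\val$ gates are allowed.

We use the following consequence of effective quantifier elimination \cite[Theorem~14.16]{BPR}. For any fixed number of quantifier blocks, such a formula is equivalent to a quantifier-free one whose polynomials have integer coefficients, with degrees and bit lengths at most $2^{\mathrm{poly}(S)}$.

\begin{definition}
A vector $(c_1,\dots,c_r)$ is an \emph{$E$-chain} if $0<c_i\le c_{i-1}^E$ for all $i$, where $c_0=1/2$.
\end{definition}

\begin{lemma}\label{lem:scales}
There is a polynomial $\pi$ such that the following hold for $E=2^{\pi(S)}$.
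\begin{enumerate}
\item[(a)] An $S$-definable set $Z\subseteq\RR^r$ contains all $E$-chains of length $r$ or none. If $Z$ has empty interior, it contains none.
\item[(b)] If $h_1,\dots,h_{s+1}\colon\RR^s\to\RR$ are $S$-definable, then there is no $z$ for which $(h_1(z),\dots,h_{s+1}(z))$ is an $E$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $D=2^{\mathrm{poly}(S)}$, membership in $Z$ is determined by the signs of nonzero integer polynomials of degree at most $D$, each with coefficients of absolute sum at most $2^D$. Take $E>2D$. In one of these polynomials let $c^\alpha$ be the least monomial, comparing exponents from the last coordinate backwards. Let $c^\beta$ be another of its monomials, and let $i$ be the last coordinate where $\alpha$ and $\beta$ differ. On an $E$-chain,
\[
c^\beta/c^\alpha\le c_i\,c_{i-1}^{-D}\le 2^{-(E-D)}<2^{-D}.
\]
So on every $E$-chain the polynomial has the sign of the coefficient of $c^\alpha$. Since the set of $E$-chains has nonempty interior, this proves (a). For (b), apply the same argument to the image of $(h_1,\dots,h_{s+1})$. It has dimension at most $s$, and it is defined by a formula of polynomial length with at most eleven blocks.
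\end{proof}

In each construction below, \emph{definable} means $S$-definable for a bound $S$ that is polynomial in the size of the input of that construction and does not depend on $E$. We then take $E=2^{\pi(S)}$, so that an $E$th power costs $\pi(S)$ squarings. Each construction has its own $E$.

\section{The OPT-gate}

\subsection{Two obstacles}

\begin{obstacle}
Differentiating a circuit gate by gate gives false subgradients.
\end{obstacle}
Consider $f(x)=x^+-(-x)^+=x$, an example familiar from automatic differentiation (cf.\ \cite{KL}). At $x=0$, a pseudogate for the slope of either max gate has to allow both one-sided slopes, because its graph is closed. The chain rule then allows slope $0$ for $f$, and $0$ is accepted as a minimizer. A branching algorithm can break the two ties consistently, but it is discontinuous.

\begin{obstacle}
Without a constraint qualification, finitely many values and gradients do not certify optimality.
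\end{obstacle}
Consider maximizing $x$ subject to $x^2\le0$. Any finite list of values and derivatives of $x^2$ is consistent with the maximum of $0$ and the corresponding tangent lines. That function vanishes on a neighborhood of $0$. So a gate for this program must use more than black-box access. Ours uses the fact that the functions have short descriptions.

\subsection{The main theorem}

We consider the following program with variables $x\in\RR^n$ and parameters $w\in\RR^s$:
\begin{equation}\label{eq:CP}
\begin{aligned}
\text{minimize}\quad & f(x;w)\\
\text{subject to}\quad & g_i(x;w)\le0 && i=1,\dots,k\\
& p_j(x;w)\le0 && j=1,\dots,m\\
& x\in Q.
\end{aligned}
\end{equation}
All functions are given by algebraic circuits. The $p_j$ are \emph{smooth}, by which we mean that none of their max or min gates depends on $x$. They may have exponential degree. A linear equation with parameter-dependent coefficients is a pair of smooth constraints. A box $[-R,R]^n$ with $R>0$ a parameter is handled by substituting $Rx$ for $x$.

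We are also given a set $W\subseteq\RR^s$ of relevant parameters, as a Boolean combination of conditions $c(w)\ge0$ with $c$ a circuit. It need not be closed or bounded. For $w\in W$, all functions in \eqref{eq:CP} are assumed to be convex in $x\in\RR^n$. Let $\Opt(w)$ be the set of optimal solutions, and put
\[
C(w)=\{x\in Q: p_j(x;w)\le0\text{ for all }j\},\qquad g=\max(0,g_1,\dots,g_k).
\]
Our two conditions are the following.
\begin{itemize}
\item[(C)] \emph{Continuity.} The restriction of $\Opt$ to $W$ is nonempty-valued and upper hemicontinuous, that is, its graph is closed in $W\times Q$.
\item[(M)] \emph{Multipliers for the nonsmooth constraints.} For each $w\in W$ there is a $\mu\ge0$ such that $f+\mu g$ is at least the optimal value of \eqref{eq:CP} everywhere on $C(w)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Given the circuits for $f$, $g_i$, $p_j$ and the description of $W$, we can construct in polynomial time a pseudogate $G$ such that, if \textup{(C)} and \textup{(M)} hold, then
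\[
\Fix[G](w)=\Opt(w)\qquad\text{for all }w\in W.
\]
\end{theorem}

Condition (C) is necessary for the conclusion, since $\Fix[G]$ has nonempty values and a closed graph. By Berge's theorem, it holds whenever the feasible region is nonempty and varies continuously on $W$.

In (M), the number $\mu$ is not given and may be unbounded as $w$ varies. If the $g_i$ have Lagrange multipliers relative to $C(w)$, their sum serves as $\mu$. In particular, (M) holds at a feasible $w$ in each of these cases:
\begin{enumerate}
\item all constraints are smooth, so that $k=0$;
\item some point of $C(w)$ satisfies $g_i<0$ for all $i$;
\item all constraints are piecewise linear in $x$, possibly with exponentially many pieces.
\end{enumerate}
In the last two cases, each $x\in C(w)$ is within distance $O(g(x))$ of the feasible region, by moving towards the strict point or by Hoffman's bound \cite{Hof}. Since $f$ is Lipschitz on $Q$, this gives (M).

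\paragraph{High-level idea.}
If $x$ is not optimal, then a subgradient of the objective or of a violated constraint strictly separates $x$ from $\Opt(w)$. By (C), strict separation is an open condition. Section~\ref{sec:branch} shows that a branching algorithm whose answers satisfy an open condition can be replaced by a pseudogate. However, the algorithm must give no separating vector when $x$ is optimal, so it needs evidence that $x$ is not. The evidence is a descent direction for a piecewise linear problem. Section~\ref{sec:PL} shows how to find such directions, and Section~\ref{sec:witness} sets up the piecewise linear problem.

\subsection{Branching inside a pseudogate}\label{sec:branch}

A \emph{branching circuit} is an algebraic circuit that may also use $\val$ gates and gates $\sgn\colon\RR\to\{-1,0,1\}$, and in which no division depends on a sign gate. It computes a single-valued function, which is in general discontinuous.

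\begin{lemma}\label{lem:select}
Let $B\colon\RR^s\to\RR^r$ be a branching circuit. Let $U\subseteq\RR^s\times\RR^r$ be an open set containing the graph of $B$, given by a formula with at most five quantifier blocks. We can construct in polynomial time a pseudogate that on input $z$ outputs a list of pairs $(\lambda_j,a_j)\in\RR_{\ge0}\times\RR^r$ such that:
\begin{enumerate}
\item[(i)] if $\lambda_j>0$, then $(z,a_j)\in U$;
\item[(ii)] for some $j$, we have $\lambda_j>0$ and $a_j=B(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the sign gates $1,\dots,T$ in topological order; we may assume $T\ge1$. For a pattern $\sigma\in\{-1,0,1\}^T$, replace the output of sign gate $i$ by the constant $\sigma_i$. Let $t_{\sigma,i}(z)$ be the resulting input of that gate, and let $a_\sigma(z)$ be the resulting output of the circuit. These functions are continuous and definable. If $\sgn t_{\sigma,i}(z)=\sigma_i$ for all $i$, then induction on $i$ shows that $\sigma$ is the true pattern at $z$, and so $a_\sigma(z)=B(z)$.

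Say that $z$ \emph{follows $\sigma$ at $(\tau,\delta)$} if $\tau\|z\|_2^2\le1$, and
\[
|t_{\sigma,i}(z)|\le\delta\ \text{ when }\sigma_i=0,\qquad
\sigma_it_{\sigma,i}(z)\ge\tau\ \text{ when }\sigma_i\ne0.
\]

\begin{claim}\label{cl:follow}
If $(\tau,\delta)$ is an $E$-chain and $z$ follows $\sigma$ at $(\tau,\delta)$, then $(z,a_\sigma(z))\in U$.
\end{claim}

To see this, let $V(\tau,\delta)$ be the set of $z$ that follow $\sigma$ at $(\tau,\delta)$ and have $(z,a_\sigma(z))\notin U$. For fixed $\tau>0$, these sets are compact and shrink as $\delta\downarrow0$. At a point of their intersection, $\sigma$ would be the true pattern, which is impossible because $U$ contains the graph of $B$. So $V(\tau,\delta)$ is empty for all small $\delta>0$. The definable set $\{(\tau,\delta):V(\tau,\delta)\ne\emptyset\}$ therefore misses some $E$-chain. By Lemma~\ref{lem:scales}(a) it misses all of them, which proves the claim.

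\medskip\noindent\emph{One simulation.}
Let $0\le\tau\le2^{-E}$ with $\tau\|z\|_2^2\le1$, and put $\delta=\tau^E$. Evaluate $B$ with each $\sgn(t)$ replaced by
\[
\dv\bigl((t-\tau)^+-(-t-\tau)^+,\ \tau\bigr).
\]
For $\tau>0$ this equals $0$ if $|t|\le\tau$, and $\sgn t$ if $|t|\ge2\tau$. Let $t_i$ and $\sigma_i$ be the input and the output of the $i$th replaced gate, and let $a$ be the final output. Compute
\[
\lambda=\min\Bigl(\tau,\ \min_i\max\bigl(\delta-|t_i|,\,|t_i|-2\tau\bigr)\Bigr)^{+},
\qquad
\rho=\max_i\,(1-|\sigma_i|)\,|t_i|.
\]
We record two facts.
\begin{enumerate}
\item[(A)] If $\lambda>0$, then $\tau>0$ and each $|t_i|$ is below $\delta$ or above $2\tau$. So $\sigma$ is a pattern that $z$ follows at $(\tau,\delta)$, and $(z,a)\in U$ by Claim~\ref{cl:follow}. Moreover, $\rho<\delta$, and $\rho$ is the value at $z$ of a definable function. If also $\rho=0$, then $\sigma$ is the true pattern and $a=B(z)$.
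\item[(B)] If $\tau>0$ and $\lambda=0$, consider the first $i$ with $|t_i|\in[\tau^E,2\tau]$. All earlier replaced gates have outputs in $\{-1,0,1\}$, so $|t_i|$ is the value at $z$ of a definable function.
\end{enumerate}

\noindent\emph{Choosing the thresholds.}
We perform $s+1$ rounds of $s+1$ simulations each. Put $\beta_1=1/(2+\|z\|_2^2)$. Round $u$ uses the thresholds
\[
\tau_{u,1}=\tfrac12\beta_u^E,\qquad \tau_{u,l+1}=\tfrac12\tau_{u,l}^{E^2}\quad(l=1,\dots,s),
\]
and then sets $\beta_{u+1}=\max_l\min(\lambda_{u,l},\rho_{u,l})$. We have $0\le\beta_{u+1}\le\beta_u$, so all thresholds satisfy the bounds required above. The pseudogate outputs all pairs $(\lambda_{u,l},a_{u,l})$. Property (i) follows from (A).

If $\beta_u>0$, then some simulation in round $u$ has $\lambda>0$. Otherwise (B) gives values $c_l\in[\tau_{u,l}^E,2\tau_{u,l}]$ of $s+1$ definable functions at $z$. They form an $E$-chain, contrary to Lemma~\ref{lem:scales}(b).

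Now suppose that (ii) fails. By (A), every simulation with $\lambda>0$ has $\rho>0$, so by induction all $\beta_u$ are positive. Let $c_u=\rho_{u,l}$ for an $l$ attaining the maximum that defines $\beta_{u+1}$. Then $c_u$ is the value of a definable function at $z$, and $0<\beta_{u+1}\le c_u\le\beta_u^E$. Hence $(c_1,\dots,c_{s+1})$ is an $E$-chain, again a contradiction.
\end{proof}

\subsection{Piecewise linear programs}\label{sec:PL}

A circuit $\Phi(d;\theta)$, with $d\in\RR^n$ and $\theta\in\RR^s$, is \emph{piecewise linear} (PL) if each gate that depends on $d$ is $+$, $-$, $\max$, $\min$, or a product with a factor that does not depend on $d$. Fixing which argument is passed on by each max and min gate that depends on $d$ gives an affine function of $d$, called a \emph{piece}. Its coefficients are definable functions of $\theta$.

For fixed $\theta$, the function $\Phi$ is continuous and agrees at each point with some piece. It is therefore affine on any connected set on which no two distinct pieces take the same value. If it is convex, it is the maximum of some of its pieces.

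A Lipschitz bound for $\Phi(\cdot;\theta)$ is computed from $\theta$ gate by gate: add the bounds of the two arguments, or multiply by the absolute value of the factor. After dividing by one plus this bound, we may assume that $\Phi(\cdot;\theta)$ is $1$-Lipschitz for $\|\cdot\|_\infty$. This does not change its minimizers.

We first minimize approximately, with a lower bound that consists of exact pieces.

\begin{lemma}\label{lem:approx}
Given a PL circuit $\Phi$, we can construct in polynomial time a pseudogate that on input $(\theta,\eps)$ outputs $y\in Q$ and affine functions $\ell_1,\dots,\ell_N$, where $N=s+n+2$. If $\Phi(\cdot;\theta)$ is convex and $1$-Lipschitz, and $0<\eps\le1$, then:
\begin{enumerate}
\item[(i)] $\ell_j\le\Phi$ on $Q$ for every $j$;
\item[(ii)] some nonempty subfamily $(\ell_j)_{j\in J}$ consists of pieces and has $\val((\ell_j)_{j\in J})\ge\Phi(y)-2\eps$.
\end{enumerate}
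\end{lemma}

\begin{proof}
Define constants by $2nt_1=2^{-E}$ and $2nt_{j+1}=(t_j^n/(2n))^E$. Given $y\in Q$, put
\[
y_j=y+\eps(t_j,t_j^2,\dots,t_j^n),\qquad h_j=\eps t_j^{n+1}\qquad(j=1,\dots,N).
\]
Use $\dv$ to compute the vectors $v_j$ and $v_j'$ with coordinates
\[
v_{ji}=\frac{\Phi(y_j+h_je_i)-\Phi(y_j)}{h_j},\qquad
v'_{ji}=\frac{\Phi(y_j)-\Phi(y_j-h_je_i)}{h_j}.
\]
Under the hypotheses these quotients lie in $[-1,1]$, so they are computed exactly. Put
\[
\delta_j=\|v_j-v_j'\|_1,\qquad \ell_j(d)=\Phi(y_j)+v_j\cdot(d-y_j)-3\delta_j.
\]
Let $\lambda$ minimize $\sum_j\lambda_j\delta_j$ over the unit simplex, and close the loop $y\leftarrow\Pi(y-\sum_j\lambda_jv_j)$.

Every subgradient $\xi$ of $\Phi$ at $y_j$ satisfies $v_j'\le\xi\le v_j$ coordinatewise. Since $\|d-y_j\|_\infty\le3$ for $d\in Q$, this proves (i). It also shows that if $\delta_j=0$, then $v_j$ is the only subgradient at $y_j$, and so $\ell_j$ is a piece.

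We claim that $\delta_j=0$ for some $j$. Suppose $\delta_j>0$, and write $t=t_j$. Then $\Phi$ is not affine on the convex hull of the points $y_j\pm h_je_i$. So some nonconstant difference $A$ of two pieces vanishes somewhere in this hull. Let $\alpha$ be the linear part of $A$, and put $b_0=A(y)$ and $b_i=\eps\alpha_i$ for $i\ge1$. With $M=\max_{0\le i\le n}|b_i|t^i>0$ we get
\[
\Bigl|\sum_{i=0}^nb_it^i\Bigr|=|A(y_j)|\le t^{n+1}\max_{i\ge1}|b_i|\le tM\le M/2.
\]
Hence at least two terms of the sum have absolute values in $[M/(2n),M]$. If their indices are $i<i'$, then
\[
c_j:=|b_i/b_{i'}|\in[\,t_j^n/(2n),\ 2nt_j\,].
\]
This ratio is the value of a definable function of $(\theta,y,\eps)\in\RR^{s+n+1}$, taken to be $0$ where the denominator vanishes. If all $\delta_j$ were positive, then $(c_1,\dots,c_N)$ would be an $E$-chain, contrary to Lemma~\ref{lem:scales}(b).

So $\lambda$ is supported on $J=\{j:\delta_j=0\}$. For $j\in J$ we have $\|v_j\|_1\le1$ and $\|y-y_j\|_\infty\le\eps$, so $\ell_j(y)\ge\Phi(y)-2\eps$. By \eqref{eq:loop}, every $d\in Q$ satisfies $\sum_j\lambda_j\ell_j(d)\ge\sum_j\lambda_j\ell_j(y)$. This proves (ii).
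\end{proof}

\begin{lemma}\label{lem:exact}
Given a PL circuit $\Phi$, we can construct in polynomial time a pseudogate that on input $\theta$ outputs a minimizer of $\Phi(\cdot;\theta)$ over $Q$, whenever this function is convex.
\end{lemma}

\begin{proof}
Normalize $\Phi$ to be $1$-Lipschitz. Given $x\in Q$, apply Lemma~\ref{lem:approx} in $s+n+1$ successive rounds, starting with $\eps_1=2^{-E}/2$. If round $u$ returns $y_u$ and $\ell_1,\dots,\ell_N$, put
\[
\rho_u=\Phi(x)-\val(\ell_1,\dots,\ell_N),\qquad \eps_{u+1}=\tfrac12\Pi(\rho_u)^E.
\]
We claim that if $x$ is not a minimizer, then $\Phi(y_u)<\Phi(x)$ for some $u$. By induction and part (i) of the lemma, all $\eps_u$ and $\rho_u$ are positive. Let $c_u=\Phi(x)-\val((\ell_j)_{j\in J})$, with $J$ as in part (ii) for round $u$. These $\ell_j$ are pieces, so $c_u$ is the value of a definable function of $(\theta,x)$ alone. If the claim fails, then $0<\rho_u\le c_u\le2\eps_u$ for all $u$. Thus the $c_u$ form an $E$-chain of length $s+n+1$, contrary to Lemma~\ref{lem:scales}(b).

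Put $\omega_u=(\Phi(x)-\Phi(y_u))^+$. Make $x$ an auxiliary variable with update
\[
x\leftarrow\frac{x+\sum_u\omega_uy_u}{1+\sum_u\omega_u},
\]
and output it. If some $\omega_u$ were positive in a run, then $x$ would be a convex combination of points with smaller value, which convexity forbids. So all $\omega_u$ vanish, and $x$ is a minimizer by the claim.
\end{proof}

With a constraint, the solution can be discontinuous in $\theta$. We can still produce a list that contains one.

\begin{lemma}\label{lem:list}
Given PL circuits $\Phi$ and $\Psi$, we can construct in polynomial time a pseudogate that on input $\theta$ outputs points $d_1,\dots,d_{s+1}$ with the following property. If $\Phi(\cdot;\theta)$ and $\Psi(\cdot;\theta)$ are convex and $\{d\in Q:\Psi(d)\le0\}$ is nonempty, then some $d_u$ minimizes $\Phi$ over this set.
\end{lemma}

\begin{proof}
Normalize $\Phi$ to be $1$-Lipschitz. Starting with $\eps_1=2^{-E}/2$, use Lemma~\ref{lem:exact} to find a minimizer $d_u$ of $\eps_u\Phi+\Psi^+$ over $Q$, and put $\eps_{u+1}=\frac12\Pi(\Psi^+(d_u))^E$. If some $d_u$ is feasible, then the first such $u$ has $\eps_u>0$, and that $d_u$ is optimal.

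Suppose that none is feasible, so that all $\eps_u$ are positive. Consider the polyhedron
\[
\{(d,a,b): d\in Q,\ a\ge\Phi(d),\ b\ge\Psi^+(d)\},
\]
which does not depend on $u$. The face on which $\eps_ua+b$ is minimal is bounded and contains $(d_u,\Phi(d_u),\Psi^+(d_u))$. Comparison with a feasible point shows that $b\le2\eps_u$ on this face. The maximum $c_u$ of $b$ on the face is attained at a vertex of the polyhedron. That vertex is the unique solution of $n+2$ equations, each of which sets some $d_i$ to $\pm1$, or $a$ to a piece of $\Phi$, or $b$ to a piece of $\Psi^+$. So $c_u$ is the value of a definable function of $\theta$, taken to be $0$ where those equations have no unique solution. Since $0<\Psi^+(d_u)\le c_u\le2\eps_u$, the $c_u$ form an $E$-chain of length $s+1$, contrary to Lemma~\ref{lem:scales}(b).
\end{proof}

\subsection{Recognizing points that are not optimal}\label{sec:witness}

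Write $h'(x;d)$ for the one-sided derivative of $h(\cdot;w)$ at $x$ in direction $d$. We omit $w$ when it is fixed.

\begin{lemma}[cf.\ \cite{Nes,KB}]\label{lem:deriv}
Given an algebraic circuit $h(x;w)$, we can construct in polynomial time:
\begin{enumerate}
\item[(i)] a PL circuit in $d$ with parameters $(w,x,\sigma)$ that computes $h'(x;d)$ when $\sigma$ records the outcomes of the comparisons made by $h$ at $(x,w)$;
\item[(ii)] a branching circuit that outputs a subgradient of $h(\cdot;w)$ at $x$ whenever $h(\cdot;w)$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Express min by max. For (i), apply the usual differentiation rules at arithmetic gates. At a gate $\max(a,b)$ with $\sigma=\sgn(a-b)$, the derivative is
\[
\sigma^+a'+(-\sigma)^+b'+(1-|\sigma|)\max(a',b').
\]
For (ii), compute $\sigma$ and evaluate this PL circuit on linear forms in $d$. At each max gate take the form with the lexicographically larger coefficient vector. Let $\xi\cdot d$ be the result. For small $\eta>0$, every comparison between distinct forms is strict at $(\eta,\eta^2,\dots,\eta^n)$ and has the lexicographic outcome. So $h'(x;d)=\xi\cdot d$ near this point. By convexity of $h$ and of $h'(x;\cdot)$, we get $h(x+d)-h(x)\ge h'(x;d)\ge\xi\cdot d$ for all $d$.
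\end{proof}

\begin{lemma}\label{lem:witness}
Given the program \eqref{eq:CP}, we can construct in polynomial time PL circuits $\Phi,\Psi$ and a branching circuit $\theta=B_0(w,x)$ with the following property. Suppose that \textup{(M)} holds, $w\in W$, and $x$ is feasible. Then $\Phi(\cdot;\theta)$ and $\Psi(\cdot;\theta)$ are convex and positively homogeneous, and $x\notin\Opt(w)$ if and only if some $d$ satisfies
\begin{equation}\label{eq:witness}
\Phi(d;\theta)<0\quad\text{and}\quad\Psi(d;\theta)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Include the inequalities defining $Q$ among the $p_j$. For fixed $w$, each $p_j$ is a rational function without real poles. Consider the subspaces
\[
D_j=\{d:\nabla p_j(y)\cdot d=0\text{ for all }y\in\RR^n\}.
\]

\noindent\emph{Test points.}
Let $N=s+n+1$. Call a tuple $(y_1,\dots,y_N)\in\RR^{nN}$ bad if for some $j$, $w$ and $d\notin D_j$ we have $\nabla p_j(y_l)\cdot d=0$ for all $l$. For fixed $j,w,d$, each $y_l$ is then confined to a set of dimension at most $n-1$. So the bad tuples form a definable set of dimension at most $s+n+N(n-1)<nN$. By Lemma~\ref{lem:scales}(a), the tuple with coordinates $2^{-E},2^{-E^2},\dots,2^{-E^{nN}}$ is not bad. We fix this tuple. For every $w$, the subspace $D_j$ is then the orthogonal complement of the vectors $\nabla p_j(y_l)$.

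\medskip\noindent\emph{Reduction.}
Let $A=\{j:p_j(x)=0\}$. We maintain a set $J\subseteq A$, initially empty, and the subspace $L=\bigcap_{j\in J}D_j$, initially $\RR^n$. Call $I\subseteq A\setminus J$ \emph{blocked} if no $d\in L$ has $\nabla p_j(x)\cdot d<0$ for all $j\in I$. The empty set is not blocked. While $A\setminus J$ is blocked, find a minimal blocked subset by trying to delete its elements one at a time, and add this subset to $J$.

This takes polynomially many tests, and a branching circuit can perform them, storing sets as bit vectors. It projects the gradients onto $L$, up to positive factors, by the division-free Gram--Schmidt step $v\leftarrow\|u\|_2^2v-(u\cdot v)u$, skipped when $u=0$. It then applies $\val$ to the resulting linear functions, with those outside $I$ replaced by the constant $-1$. The result is negative exactly when $I$ is not blocked.

We show that $C(w)-x\subseteq L$ throughout. Suppose this holds, and let $I$ be a minimal blocked set. By Gordan's theorem there are $\nu_j\ge0$, not all zero, such that $\sum_{j\in I}\nu_j\nabla p_j(x)$ is orthogonal to $L$. By minimality all $\nu_j$ are positive. For $y\in C(w)$,
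\[
0\ge\sum_{j\in I}\nu_jp_j(y)\ge\sum_{j\in I}\nu_j\nabla p_j(x)\cdot(y-x)=0.
\]
So each $p_j$ with $j\in I$ vanishes on $C(w)$, and in particular on the segment from $x$ to $y$. Being rational, it vanishes on the whole line $x+\RR d$, where $d=y-x$. For any $z$, convexity gives
\[
p_j(z+td)\le\tfrac12p_j(2z-x)+\tfrac12p_j(x+2td)=\tfrac12p_j(2z-x)\qquad(t\in\RR).
\]
A convex function on $\RR$ that is bounded above is constant. Hence $d\in D_j$, as required.

When the procedure stops, put $T=\{d\in L:\nabla p_j(x)\cdot d\le0\text{ for all }j\in A\}$. Then $C(w)-x\subseteq T$. There is a $d_0\in L$ with $\nabla p_j(x)\cdot d_0<0$ for all $j\in A\setminus J$, and the constraints in $J$ are constant along $L$. So for every $d\in T$ and $\eta>0$,
\begin{equation}\label{eq:feasdir}
x+t(d+\eta d_0)\in C(w)\qquad\text{for all small }t>0.
\end{equation}

\noindent\emph{The PL circuits.}
Let $\Phi(d)=f'(x;d)$. Let $\Psi(d)$ be the maximum of $g'(x;d)$, the numbers $\nabla p_j(x)\cdot d$ for $j\in A$, and the numbers $|\nabla p_j(y_l)\cdot d|$ for $j\in J$ and $l\le N$. By Lemma~\ref{lem:deriv}(i) these are PL circuits. Their parameter $\theta$ consists of $(w,x)$, the outcomes of the comparisons in $f$ and $g$, and the bit vectors of $A$ and $J$. An unwanted term is switched off by multiplying it by its bit, which is harmless because $g'(x;\cdot)\ge0$ at a feasible point. Both functions are convex and positively homogeneous, and $\Psi(d)\le0$ holds exactly when $d\in T$ and $g'(x;d)\le0$.

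If $y$ is feasible and $f(y)<f(x)$, then $d=y-x$ satisfies \eqref{eq:witness}. Conversely, if $x$ is optimal, then by (M) it minimizes $f+\mu g$ over $C(w)$. Using \eqref{eq:feasdir} and letting $\eta\to0$, we get $f'(x;d)+\mu g'(x;d)\ge0$ for all $d\in T$. This excludes \eqref{eq:witness}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Construction.}
Given $w$ and $x\in Q$, the gate proceeds in three stages.

First, apply Lemma~\ref{lem:select} to the circuit $B_0$ of Lemma~\ref{lem:witness}, with $U$ the whole space. This gives a list of vectors, one of which is $\theta=B_0(w,x)$.

Second, apply Lemma~\ref{lem:list} to $\Phi$ and $\Psi$ with each of these vectors as the parameter. Let $\mathbf d$ be the list of all resulting points. If $w\in W$ and $x$ is feasible but not optimal, then by homogeneity \eqref{eq:witness} has a solution in $Q$. So some point of $\mathbf d$ satisfies \eqref{eq:witness}.

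Third, define a branching circuit $B(w,x,\mathbf d)$ with output $(e,a)\in\RR\times\RR^n$ as follows, using Lemma~\ref{lem:deriv}(ii).
\begin{itemize}
\item If $w\in W$ and $x$ is infeasible, then $e=1$, and $a$ is a subgradient at $x$ of the maximum of all constraint functions, including those of $Q$.
\item If $w\in W$, $x$ is feasible, and some point of $\mathbf d$ satisfies \eqref{eq:witness} with $\theta=B_0(w,x)$, then $e=1$, and $a$ is a subgradient of $f$ at $x$.
\item Otherwise $(e,a)=(0,0)$.
\end{itemize}
In the second case $x$ is not optimal, by Lemma~\ref{lem:witness}. So for every input of $B$, the subgradient inequality gives
\begin{equation}\label{eq:sep}
e=1\quad\Longrightarrow\quad w\in W\ \text{ and }\ a\cdot(y-x)<0\text{ for all }y\in\Opt(w).
\end{equation}
Let $U$ be the complement of the closure of
\[
Z=\{(w,x,\mathbf d,e,a): w\in W,\ e\ge\tfrac12,\ a\cdot(y-x)\ge0\text{ for some }y\in\Opt(w)\}.
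\]
The set $Z$ has an $\exists\forall$ definition of polynomial length, so $U$ has an $\exists\forall\exists$ definition of polynomial length.

The set $U$ contains the graph of $B$. Indeed, suppose that a point of the graph is a limit of points of $Z$. Then it has $e=1$, and hence $w\in W$. Along a subsequence the corresponding points $y\in Q$ converge. By (C) their limit $y$ lies in $\Opt(w)$, and it satisfies $a\cdot(y-x)\ge0$. This contradicts \eqref{eq:sep}.

Apply Lemma~\ref{lem:select} to $B$ and $U$ to obtain a list of triples $(\lambda_j,e_j,a_j)$. Put
\[
\omega_j=\lambda_j\,(e_j-\tfrac12)^+,\qquad v=\sum_j\omega_ja_j.
\]
Close the loop $x\leftarrow\Pi(x-v)$ and output $x$. We have composed a constant number of polynomial-time constructions, so the total time is polynomial.

\paragraph{Fixed points.}
Let $w\in W$. By Lemma~\ref{lem:select}(i) and the definition of $Z$,
\begin{equation}\label{eq:final}
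\omega_j>0\quad\Longrightarrow\quad a_j\cdot(y-x)<0\text{ for all }y\in\Opt(w).
\end{equation}
Suppose that a run has $x\notin\Opt(w)$. Then $B(w,x,\mathbf d)$ has $e=1$, so some $\omega_j$ is positive by Lemma~\ref{lem:select}(ii). Take any $y\in\Opt(w)$. By \eqref{eq:final} we have $v\cdot(y-x)<0$, contrary to \eqref{eq:loop}. Hence $\Fix[G](w)\subseteq\Opt(w)$.

Conversely, let $x\in\Opt(w)$, and take any run of the three stages on input $(w,x)$. Applying \eqref{eq:final} with $y=x$ shows that all $\omega_j$ vanish. So $v=0$, and we have a run of $G$ with output $x$. \qed

\subsection{Can the multiplier condition be dropped?}

\begin{theorem}\label{thm:barrier}
\begin{enumerate}
\item[(a)] Under \textup{(C)} alone, there exists a pseudogate $G$ with $\Fix[G]=\Opt$ on $W$. It can be constructed in polynomial time if feasibility of real polynomial systems is decidable in polynomial time by a Blum--Shub--Smale machine with rational constants.
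\item[(b)] Suppose that Theorem~\ref{thm:main} holds without \textup{(M)}, even just for $n=1$, a linear objective, and one constraint $\max(0,q)\le0$ with $q$ a $\{+,-,\times\}$-circuit. Let
\[
P(t,w)=t^Nh(w)+t^{N+1}R(t,w),
\]
where $h$ and $R$ are polynomials. Then, from $N$ in binary and a $\{+,-,\times\}$-circuit for $P$ with integer constants, one can construct in polynomial time a pseudogate whose only output on $w\in[-1,1]^s$ is $h(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Condition (M) was used only to let $B$ recognize feasible points that are not optimal. The existence of a better feasible point is the feasibility of a polynomial system. By quantifier elimination, some branching circuit decides it. Under the stated hypothesis such a circuit is obtained in polynomial time by unrolling the machine, keeping numerators and denominators separately \cite{BCSS}. Use this circuit in $B$ and omit the first two stages.

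(b) Multiplying $P$ by $t$ if necessary, assume that $N$ is odd. Write $P=t^N\varphi$ with $\varphi=\sum_i\varphi_i(w)t^i$, so that $\varphi_0=h$. By repeated squaring compute a bound $K\ge1$ on the sum of the absolute values of the coefficients of $P$. Let $D\ge3$ be an odd integer of polynomial bit length that exceeds $\deg P$, and put $M=2KD(2N+D)$. For parameters $w\in[-1,1]^s$ and $|z|\le K$, define
\[
\psi(t)=M(t+t^D)+z-\varphi(t,w),\qquad q(t)=t^N\psi(t)=t^N\bigl(M(t+t^D)+z\bigr)-P(t,w).
\]
The last expression gives a small circuit for $q$. Since $|t|^{i-1}\le1+t^{D-1}$ for $1\le i\le D$, both $\psi'$ and $2N\psi'+t\psi''$ are at least $\frac M2(1+t^{D-1})>0$ on $\RR$. Also $\psi(-1)<0<\psi(1)$. So $\psi$ has a unique root $b\in(-1,1)$. This root depends continuously on $(w,z)$ and has the sign of $h(w)-z$.

The set $\{q\le0\}$ is the interval with endpoints $0$ and $b$. Outside this interval,
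\[
q''=N(N-1)\,q/t^2+t^{N-1}(2N\psi'+t\psi'')>0.
\]
Thus $\max(0,q)$ vanishes on the interval and is positive and convex on each of the two remaining rays, so it is convex. Minimizing $t$ and $-t$ subject to $\max(0,q)\le0$ gives the unique solutions $\min(0,b)$ and $\max(0,b)$. Both programs satisfy (C), and adding the outputs of their gates gives $b$.

Finally, write $z=Ku$, close the loop $u\leftarrow\Pi(u+b)$, and output $z$. Since $|h(w)|\le K$, inequality \eqref{eq:loop} gives $b\,(h(w)-z)\le0$. Hence $z=h(w)$.
\end{proof}

By (a), refuting the version of Theorem~\ref{thm:main} without (M) would separate P from NP over the reals in the constant-free model. The polynomials $h$ in (b) are limits of small circuits, of the kind studied in presentable border complexity \cite{BDS}. Computing such limits exactly is a long-standing problem; see the survey \cite{DL}. A pseudogate is a weaker requirement than a circuit, but it would define the graph of $h$ by a short existential formula, and we know of no way to do even that.

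\section{Applications}\label{sec:apps}

\subsection{Subgradients, concave games and markets}

\begin{corollary}\label{cor:subgrad}
Given an algebraic circuit $h(x;w)$ that is convex in $x$ for every $w$, we can construct in polynomial time a pseudogate whose set of outputs on $(x,w)$ is exactly $\partial h(x;w)$.
\end{corollary}

\begin{proof}
All subgradients at $x$ lie in $\Lambda Q$, where $\Lambda=1+\max_{i,\pm}|h(x\pm e_i)-h(x)|$. Given $v$, let $d$ minimize $h(x+d)-v\cdot d+\|d\|_2^2$ over $Q$. Theorem~\ref{thm:main} provides a gate for $d$, since the feasible region is fixed and $k=0$. The minimizer is unique, and it is $0$ exactly when $v\in\partial h(x)$. Write $v=\Lambda u$, close the loop $u\leftarrow\Pi(u-d)$, and output $v$.

Every subgradient is the output of a run. Conversely, consider any run and any $\xi\in\partial h(x)$. Comparing $d$ with $0$ gives $(\xi-v)\cdot d+\|d\|_2^2\le0$, while \eqref{eq:loop} gives $(\xi-v)\cdot d\ge0$. So $d=0$ and $v\in\partial h(x)$.
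\end{proof}

Consequently \cite[Theorem~3.2]{FHHH}, including its guarantee of feasibility, holds with circuits for the objective and the constraints as its only input. The same applies to the \FIXP-membership theorems of that paper for concave games and Arrow--Debreu markets. When the utilities and constraints are given by circuits that are concave and convex, respectively, on the whole space of the agent's own variables, no derivative information has to be supplied.

\subsection{Social equilibria}

In the model of Debreu \cite{Deb}, player $i$ has a nonempty strategy set $X_i\subseteq[-1,1]^{n_i}$ and a utility $u_i$. The choices of the others restrict her to a set $K_i(x_{-i})\subseteq X_i$. The correspondence $K_i$ is nonempty-valued and continuous on $X_{-i}=\prod_{j\ne i}X_j$. A \emph{social equilibrium} is a profile $x$ in which each $x_i$ maximizes $u_i(\cdot,x_{-i})$ over $K_i(x_{-i})$.

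\paragraph{Computational problem.}
The sets $X_i$ and $K_i(x_{-i})$ are given by constraints that are smooth in $x_i$, and each $u_i$ is an arbitrary algebraic circuit. For $x_{-i}\in X_{-i}$, the constraints are convex and $u_i$ is concave in $x_i\in\RR^{n_i}$. No constraint qualification is assumed.

\begin{theorem}
Computing a social equilibrium is \FIXP-complete.
\end{theorem}

\begin{proof}
Given $x\in\prod_i[-1,1]^{n_i}$, use Theorem~\ref{thm:main} to compute the Euclidean projection $\hat x_i$ of each $x_i$ onto $X_i$. Use it again, with $W=X_{-i}$, to compute a maximizer $\bar x_i$ of $u_i(\cdot,\hat x_{-i})$ over $K_i(\hat x_{-i})$. In both uses, (C) follows from Berge's theorem and (M) holds because $k=0$. At a fixed point of $x\mapsto\bar x$ and of the auxiliary variables, we have $x_i\in X_i$ for all $i$. So $\hat x=x$, and $x$ is a social equilibrium. Hardness holds already for Nash equilibria of three-player normal form games \cite{EY}.
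\end{proof}

\section{Conclusion and Future Work}

For convex programs given by algebraic circuits, an OPT-gate needs no subgradients. With smooth constraints it needs nothing beyond the continuity that existence proofs already establish.

The main question left open is whether (M) can be dropped at polynomial cost. Theorem~\ref{thm:barrier} ties the general case to algebraic complexity, but structured cases may be easier, and semidefinite constraints are a natural candidate. It would also be useful to handle quasiconvex objectives and circuits with root gates, which our theorem does not cover.

\end{document}
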